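\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Conformal cones with an arbitrary factor]{Area minimizing currents in conformal cones with an arbitrary conformal factor}
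\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an area minimizing current with graphical boundary in a conformal cone $(\Omega\times I,\phi^2(t)(\sigma+dt^2))$ is a graph over $\Omega$, in every dimension and for every positive $C^2$ function $\phi$. This answers a question of Gao and Zhou. We also find the threshold for existence. In particular, if $\Omega$ is mean convex with the non-closed-minimal (NCM) property and $\phi$ is nondecreasing, then minimizers exist for all boundary data if and only if $\int_{-\infty}\phi^{-n}(t)\int_{-\infty}^t\phi^n(s)\,ds\,dt=\infty$. For suitable $\phi$, solvability over a mean convex domain is equivalent to the NCM property. Minimizers are unique for generic data, but not for all data.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the existence and the shape of area minimizing currents in the following spaces, introduced by Gao and Zhou \cite{GZ}.

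\begin{Def}
Let $(N,\sigma)$ be a smooth, closed, connected, oriented Riemannian manifold of dimension $n\ge2$. A \emph{domain} is a connected open set $\Omega\subset N$ with nonempty $C^2$ boundary. Given $I=(-\infty,A)$ with $A\le+\infty$ and a positive function $\phi\in C^2(I)$, the \emph{conformal cone} over $\Omega$ is $Q_\phi=(\Omega\times I,\phi^2(t)(\sigma+dt^2))$.
\end{Def}

Taking $N$ closed is no restriction, since one can double a smooth neighborhood of $\bar\Omega$. Let $\cG$ be the class of integer multiplicity $n$-currents with compact support in $\bar\Omega\times I$, and let $\Gamma$ be the graph of $\psi\in C^1(\partial\Omega,I)$. The area minimizing problem is
\begin{equation}\label{P}
\min\{\bM(T):T\in\cG,\ \partial T=\Gamma\},
\end{equation}
where $\bM$ is the mass in the metric of $Q_\phi$. We call $Q_\phi$ \emph{solvable} if the minimum is attained for every $\psi$. This can fail, because a minimizing sequence may escape to $t=-\infty$. The graph of a function $u$ is minimal in $Q_\phi$ when
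\begin{equation}\label{MSE}
\cQ u:=\omega\Div\Big(\frac{Du}{\omega}\Big)=n\frac{\phi'(u)}{\phi(u)},\qquad \omega=\sqrt{1+|Du|^2}.
\end{equation}

The problem goes back to Rad\'o \cite{Ra} and Tausch \cite{Tau} for convex Euclidean cones, and to Lin \cite{Lin} for Euclidean cylinders. The closest earlier result is \cite[Theorem 4.1]{GZ}, which rests on Zhou's work on translating graphs \cite{Z1} and uses the following notion.

\begin{Def}
A \emph{closed minimal hypersurface} is the support of a nonzero stationary $(n-1)$-varifold in $N$ that is a smooth embedded hypersurface, except, when $n>7$, on a closed set of Hausdorff dimension at most $n-7$. A domain has the \emph{NCM property} if its closure contains no such hypersurface.
\end{Def}

Gao and Zhou assume that $\Omega$ is mean convex ($H_{\partial\Omega}\ge0$) with the NCM property, and that
\begin{gather}
\phi'>0\text{ on }I,\qquad \phi'/\phi\text{ is bounded near }-\infty,\tag{cA}\\
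(\log\phi)''\ge0\text{ on }I.\tag{cB}
\end{gather}
They conclude that \eqref{P} has a unique solution and that it is a graph. They ask in \cite[Remark 4.3]{GZ} whether minimizers remain graphs without (cB). Domains that are not mean convex are treated there only for exponential $\phi$. The sequel \cite{GZ2} deals with factors that depend on $x\in\Omega$ instead of $t$, and related Dirichlet problems are studied in \cite{CHH,Z2}.

Our first result shows that the graph property needs none of these hypotheses.

\begin{theorem}\label{thm:graph}
Let $\Omega$ and $\phi$ be arbitrary and let $T$ solve \eqref{P}. In $\Omega\times I$, the current $T$ is the graph, with multiplicity one, of a solution $u\in C^2(\Omega)\cap BV(\Omega)$ of \eqref{MSE}. If $\Omega$ is mean convex, then $u\in C(\bar\Omega)$, $u=\psi$ on $\partial\Omega$, and $T$ has no mass on $\partial\Omega\times I$.
\end{theorem}

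To describe existence we set
\[
w=\phi^n,\qquad W(t)=\int_{-\infty}^t w(s)\,ds,\qquad \rho=\frac Ww\in(0,\infty],
\]
\[
\ell(\phi)=\begin{cases}+\infty&\text{if }\int_{-\infty}\rho\,dt=\infty,\\[2pt]
\limsup_{t\to-\infty}\rho(t)&\text{otherwise},\end{cases}
\qquad h(\Omega)=\inf_{S\subset\Omega,\,|S|>0}\frac{\Per(S)}{|S|}.
\]
Here $\int_{-\infty}$ is the integral over a neighborhood of $-\infty$ and $\Per$ is the perimeter in $N$, so $h(\Omega)>0$ is the Cheeger constant. We call $a\in I$ a \emph{ceiling} if $\phi\ge\phi(a)$ on $[a,A)$. To rule out escape through the upper end we assume that
\begin{equation}
\text{there is a sequence of ceilings tending to }A.\tag{c0}
\end{equation}
This holds if $\phi$ is nondecreasing near $A$, or if $\phi\to\infty$ at $A$.

\begin{theorem}\label{thm:exist}
Assume (c0).
\begin{enumerate}
\item If $h(\Omega)\ell(\phi)>1$ and $\Omega$ is contained in a mean convex domain with the NCM property (possibly $\Omega$ itself), then $Q_\phi$ is solvable.
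\item If $h(\Omega)\ell(\phi)<1$, there is $a\in I$ such that \eqref{P} has no solution whenever $\max\psi<a$.
\end{enumerate}
\end{theorem}

We do not decide the case $h(\Omega)\ell(\phi)=1$. It never occurs for nondecreasing $\phi$. Indeed, for such $\phi$ with $\rho$ finite we have $\rho'=1-\rho w'/w\le1$. Hence $\rho(t)^2/2\le\int_{-\infty}^t\rho$, and so $\ell(\phi)\in\{0,\infty\}$. This gives the sharp form of the theorem of Gao and Zhou.

\begin{cor}\label{cor:main}
Let $\Omega$ be mean convex with the NCM property and let $\phi$ be nondecreasing. Then $Q_\phi$ is solvable if and only if
\begin{equation}\label{E}
\int_{-\infty}\frac1{\phi^n(t)}\int_{-\infty}^t\phi^n(s)\,ds\,dt=\infty .
\end{equation}
Every solution of \eqref{P} is the graph of a function in $C^2(\Omega)\cap C(\bar\Omega)$.
\end{cor}

Condition (cA) bounds $\rho$ from below near $-\infty$, so it implies \eqref{E}. For $\phi=\exp(-|t|^p)$ on $(-\infty,-1)$ with $p>0$, each of (cA) and (cB) requires $p\le1$, whereas \eqref{E} holds exactly for $p\le2$. The integral in \eqref{E} is the one in Feller's test for an entrance boundary of the operator $w^{-1}(wy')'$.

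Next we determine the role of the NCM property. In \cite[Section 6]{GZ} the hemisphere is used to show that it cannot simply be dropped.

\begin{theorem}\label{thm:NCM}
Assume (c0).
\begin{enumerate}
\item $Q_\phi$ is solvable over every $n$-dimensional domain if and only if $\limsup_{t\to-\infty}\rho(t)=\infty$.
\item Suppose that \eqref{E} holds and $|t|\rho(t)\to0$ as $t\to-\infty$, as is the case for $\phi=\exp(-t^2\log|t|)$ on $(-\infty,-2)$. Then $Q_\phi$ is solvable over a mean convex domain if and only if the domain has the NCM property.
\end{enumerate}
\end{theorem}

Uniqueness is the one conclusion for which (cB) cannot be omitted.

\begin{theorem}\label{thm:unique}
Let $\Omega$ be mean convex.
\begin{enumerate}
\item For any $\phi$ and $\psi$, problem \eqref{P} with data $\psi+c$ has at most one solution for all but countably many $c<A-\max\psi$. Under (cB) there are no exceptional values.
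\item If $\Omega$ is the unit ball of $\R^n$, there are a smooth $\phi$ satisfying (cA) and a constant $\psi$ for which \eqref{P} has at least two solutions.
\end{enumerate}
\end{theorem}

The usual route to a statement like Theorem \ref{thm:graph} is Miranda's vertical rearrangement; see \cite[Chapter 14]{Giu}, and \cite{BD,Z1} for power and exponential weights. It need not decrease area when $\phi$ oscillates. Instead, for each horizontal slice of a minimizer we build two competitors from the cylinder over that slice. A weighted average of all the resulting inequalities forces the slices to be nested. For existence we study the set over which constrained minimizers escape, in the spirit of White's area blow-up sets \cite{W3}. For nonexistence we construct tubes of infinite depth whose removal saves area.

Section \ref{sec:pre} contains the tools. Theorem \ref{thm:graph} is proved in Section \ref{sec:graph}. The existence statements of Theorems \ref{thm:exist} and \ref{thm:NCM} are proved in Section \ref{sec:exist}, and the nonexistence statements in Section \ref{sec:non}. Section \ref{sec:unique} treats uniqueness.

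\section{Currents, perimeter and trapped sets}\label{sec:pre}

Here we restate \eqref{P} in terms of sets, prove a comparison lemma, and express the NCM property as a maximum principle. From now on all metric notions on $N\times I$, other than $\bM$, refer to the product metric. We use \cite{Mag,Sim} for standard facts on perimeter and currents, and identify sets of finite perimeter that differ by a null set.

\subsection{Currents and sets}
Extend $\psi$ to a $C^1$ function on $N$ with the same maximum and minimum, and let $E_\psi=\{t<\psi(x)\}$. For $E\subset N\times I$ put
\[
\cP(E;U)=\int_Uw\,|D\one_E|,\qquad \cP(E)=\cP(E;N\times I).
\]
For $b<\min\psi$ and $\max\psi<a<A$, let $\cA(b,a)$ be the class of sets $E$ with $\cP(E)<\infty$ that agree with $E_\psi$ over $N\setminus\Omega$ and satisfy $\{t<b\}\subset E\subset\{t<a\}$. By compactness and lower semicontinuity, $\cP$ attains its minimum on $\cA(b,a)$. Let $\cA$ be the union of these classes. For $E\in\cA$ let $T_E$ be the restriction of $\partial[[E]]$ to $\bar\Omega\times I$. We orient $\Gamma$ as $\partial T_{E_\psi}$.

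The next reduction is standard; compare \cite[Section 4]{GZ}.

\begin{lem}\label{lem:sets}
The solutions of \eqref{P} are exactly the currents $T_E$ for which $E$ minimizes $\cP$ in $\cA$.
\end{lem}

\begin{proof}
Let $S=\partial[[E_\psi]]-T_{E_\psi}$. For $E\in\cA$ we have $T_E+S=\partial[[E]]$, so $T_E\in\cG$, $\partial T_E=\Gamma$ and $\bM(T_E)=\cP(E)-\bM(S)$.

Let $T\in\cG$ with $\partial T=\Gamma$. The projection of $T-T_{E_\psi}$ to $N$ is an $n$-cycle supported in $\bar\Omega\ne N$, so it vanishes by the constancy theorem. The homotopy formula then shows that $T+S$ is the boundary of the current defined by an integer-valued function $v\in BV_{loc}$, where $v-\one_{E_\psi}$ has compact support in $\bar\Omega\times I$. By the coarea formula,
\[
\bM(T)+\bM(S)=\sum_{j\in\mathbb Z}\cP(\{v\ge j\}).
\]
Thus $E=\{v\ge1\}\in\cA$ and $\bM(T_E)\le\bM(T)$. Equality forces $v=\one_E$, that is, $T=T_E$.
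\end{proof}

If $a>\max\psi$ is a ceiling, then
\begin{equation}\label{ceil}
\cP(E\cap\{t<a\})\le\cP(E)\qquad\text{for all }E\in\cA .
\end{equation}
Indeed, the new face has weighted area $w(a)|E_{a-}|$, where $E_{a-}$ is the trace from below, and this is at most $\int_{\{t\ge a\}}w|D_t\one_E|$.

We use the following regularity theorem \cite{Tam,DS,Mor}. Here $\partial F$ denotes the support of $|D\one_F|$.

\begin{theorem}\label{thm:reg}
Let $F$ be a set in a smooth Riemannian $m$-manifold. Suppose that locally $\Per(F;B_r)\le\Per(F';B_r)+Cr^m$ for all small balls $B_r$ and all $F'$ with $F\triangle F'\Subset B_r$. Then locally $\Per(F;B_r)\le C'r^{m-1}$, and $\partial F$ is a $C^{1,\alpha}$ hypersurface outside a closed set of dimension at most $m-8$.
\end{theorem}

\subsection{A comparison lemma}
We need a nonsmooth version of the sub-calibration method (see \cite{DP}).

\begin{lem}\label{lem:cut}
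Let $O\subset N\times I$ be open, let $\zeta$ be locally Lipschitz on $O$, and let $G=\{\zeta>0\}$. Let $Y$ be a measurable vector field and $j\ge0$ a continuous function on $G$ such that
\begin{enumerate}
\item $|Y|\le w$, and $\Div Y\ge j$ in the sense of distributions on $G$;
\item for each compact $S\subset O$ and each $\theta<1$ there is $\eps>0$ with $Y\cdot\nabla\zeta\ge\theta w|\nabla\zeta|$ a.e.\ on $S\cap\{0<\zeta<\eps\}$.
\end{enumerate}
If $\cP(F)<\infty$ and $F\cap G\Subset O$, then $\cP(F\setminus G)\le\cP(F)-\int_{F\cap G}j$.
\end{lem}

\begin{proof}
Choose $\chi\in C_c^\infty(O,[0,1])$ equal to $1$ near the closure of $F\cap G$. The function $\gamma=\chi\min\{1,(2\zeta/\eps-1)^+\}$ is Lipschitz with compact support in $G$. Test (1) with $\gamma v_k$, where the smooth functions $0\le v_k\le1$ converge to $\one_F$ locally strictly in $BV$. In the limit,
\[
\int_Fj\gamma+\int_FY\cdot\nabla\gamma\le\int\gamma w|D\one_F|.
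\]
Fix $\theta\in(0,1)$. For small $\eps$, (2) gives $Y\cdot\nabla\gamma\ge\theta w|\nabla\gamma|$ a.e.\ on $F$. By the product rule,
\[
\theta\int w\,|D((1-\gamma)\one_F)|\le\int(1-\gamma)w|D\one_F|+\int_FY\cdot\nabla\gamma\le\cP(F)-\int_Fj\gamma .
\]
Let $\eps\to0$, use lower semicontinuity, and let $\theta\to1$.
\end{proof}

\begin{cor}\label{cor:touch}
Let $\cP(F)<\infty$, and let $\zeta$ be $C^2$ near a point $p\in\spt\one_F$, with $\nabla\zeta(p)\ne0$. Suppose that the restriction of $\zeta$ to $\spt\one_F$ has a local maximum at $p$ and that $\Div(w\nabla\zeta/|\nabla\zeta|)(p)>c\ge0$. Then every neighborhood of $p$ contains a set $D\subset F$ with $\cP(F\setminus D)<\cP(F)-c|D|$.
\end{cor}

\begin{proof}
In a small ball around $p$, apply Lemma \ref{lem:cut} to $\tilde\zeta=\zeta-\zeta(p)-\dist(\cdot,p)^4+\eps$ and $Y=w\nabla\tilde\zeta/|\nabla\tilde\zeta|$, with $\eps>0$ small.
\end{proof}

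Both statements hold, with the same proofs, for subsets of $N$ and $w=1$.

\subsection{Trapped sets}
For a function $\zeta$ on an open subset of $N$, write $H_\zeta=\Div(\nabla\zeta/|\nabla\zeta|)$. The following is the barrier form of White's $(n-1,H)$ sets \cite{W3}.

\begin{Def}
Let $H\ge0$. A nonempty compact set $Z\subset N$ has \emph{mean curvature at most $H$} if $H_\zeta(p)\le H$ whenever $\zeta$ is $C^2$ near $p\in Z$, $\nabla\zeta(p)\ne0$, and $\zeta|_Z$ has a local maximum at $p$. If $H=0$ we call $Z$ \emph{trapped}.
\end{Def}

The support of a nonzero stationary $(n-1)$-varifold is trapped, by the maximum principle \cite{SW,W3}. The next lemma is a version of the distance estimate in \cite{W3}.

\begin{lem}\label{lem:dist}
If $Z$ has mean curvature at most $H$ and $d=\dist(\cdot,Z)$, then $\Delta d\le H+Kd$ in the sense of distributions on $N\setminus Z$. The constant $K\ge0$ depends only on $N$.
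\end{lem}

\begin{proof}
The function $d$ is locally semiconcave on $N\setminus Z$. It therefore suffices to check the inequality at a point $x$ where $d$ has a second order expansion. Take a smooth $v\le d$ near $x$ with $v(x)=d(x)$ and $\nabla^2v(x)=\nabla^2d(x)-\eps\sigma$. Let $p\in Z$ be nearest to $x$, and let $\Pi$ be parallel transport along the minimizing geodesic from $p$ to $x$. The first and second variation formulas for length give
\[
\dist(\exp_p\xi,\exp_x\Pi\xi)\le d(x)+C\,d(x)|\xi|^2
\]
for small $\xi$, with $C=C(N)$. Hence the function
\[
\zeta(\exp_p\xi)=v(\exp_x\Pi\xi)-C\,d(x)|\xi|^2
\]
has a local maximum on $Z$ at $p$, and $|\nabla\zeta(p)|=1$. It follows that $\tr_{\nabla d^\perp}\nabla^2v(x)\le H+2(n-1)C\,d(x)$. Since $d$ is affine along the geodesic, $\nabla^2d(\nabla d,\nabla d)=0$ at $x$. Let $\eps\to0$.
\end{proof}

\begin{lem}\label{lem:inside}
Let $\Omega$ be mean convex, and suppose that no component of $\partial\Omega$ is minimal. Then every trapped set $Z\subset\bar\Omega$ lies in a compact region $R\subset\Omega$ whose boundary is smooth and has positive mean curvature.
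\end{lem}

\begin{proof}
Let $r$ be the signed distance to $\partial\Omega$, negative in $\Omega$, and let $\pi$ be the nearest point projection. Near $\partial\Omega$ we have $r\in C^2$ and $\Delta r\ge H_{\partial\Omega}\circ\pi-C_1|r|$.

There is $g\in C^\infty(N)$ whose restriction to $\partial\Omega$ has no critical point in $\{H_{\partial\Omega}=0\}$. To get one, move the critical points of a Morse function on each component into $\{H_{\partial\Omega}>0\}$, then extend and approximate in $C^1$. For large $\lambda$ the function $v=e^{\lambda g}$ satisfies $\tr_{\nabla r^\perp}\nabla^2v\ge(C_1+1)v$ near $\{H_{\partial\Omega}=0\}$.

Put $\zeta=r+\eps v$. Since $\nabla^2r(\nabla r,\cdot)=0$, on the shell $\{-\eps v\le r\le0\}$ we have
\[
|\nabla\zeta|H_\zeta\ge H_{\partial\Omega}\circ\pi+\eps\big(\tr_{\nabla r^\perp}\nabla^2v-C_1v\big)-O(\eps^2)>0
\]
for small $\eps>0$. If $Z$ met the shell, a maximum point of $\zeta$ on the intersection would contradict the definition of a trapped set. So $Z\subset\{\zeta<0\}$. A smooth $C^2$-approximation of $\zeta$ near its zero set now gives $R$.
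\end{proof}

Recall that the level set flow $R_\tau$ of a compact set $R$ contains every weak set flow starting in $R$, that is, every closed family of sets that avoids all smooth closed mean curvature flows \cite{Ilm}. We use the following result of White \cite[Theorem 11.1]{W1}, in the same way as it is used in \cite{W2}.

\begin{theorem}\label{thm:white}
Let $R\subsetneq N$ be a compact region whose boundary is smooth and has positive mean curvature. If $\bigcap_{\tau\ge0}R_\tau$ is nonempty, then its boundary is a closed minimal hypersurface, with singular set of dimension at most $n-8$.
\end{theorem}

\begin{pro}\label{pro:trapped}
If $\Omega$ is mean convex with the NCM property, then $\bar\Omega$ contains no trapped set.
\end{pro}

\begin{proof}
Suppose $Z\subset\bar\Omega$ is trapped. No component of $\partial\Omega$ is minimal, so Lemma \ref{lem:inside} gives a region $R\supset Z$.

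Let $M_\tau$ be a smooth closed mean curvature flow on a compact time interval, initially disjoint from $Z$. Where $r=\dist(\cdot,M_\tau)$ is small and positive, it is smooth and satisfies $\partial_\tau r\ge\Delta r-Cr$. At a point of $Z$ nearest to $M_\tau$ in this region, the test function $-r$ shows that $\Delta r\ge0$. Hence the Lipschitz function $\delta(\tau)=\dist(Z,M_\tau)$ satisfies $\delta'\ge-C\delta$ a.e.\ where it is small and positive, and it never vanishes.

Thus the constant family $Z$ is a weak set flow, and $Z\subset R_\tau$ for all $\tau$. Theorem \ref{thm:white} now contradicts the NCM property.
\end{proof}

\section{Area minimizing currents are graphs}\label{sec:graph}

Throughout this section $\phi$ is an arbitrary positive $C^2$ function and $f=\log w$. The central step is the following.

\begin{theorem}\label{thm:sub}
Every minimizer of $\cP$ in $\cA(b,a)$ is the subgraph $\{t<u(x)\}$ of a function $u\in BV(N)$ with $b\le u\le a$.
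\end{theorem}

\begin{Rem}
The proof uses only that $w$ is positive and continuous.
\end{Rem}

\subsection{Comparison of slices}
For $F\in\cA$ let $F_t=\{x:(x,t)\in F\}$, and let $\nu=(\nu^x,\nu^t)$ be the outer normal on the reduced boundary $\partial^*F$. The slicing formula \cite[Theorem 18.11]{Mag} gives
\begin{equation}\label{split}
\cP(F)=\int_Iw(t)\Per(F_t)\,dt+V(F),
\end{equation}
where $V(F)=V(F;N\times I)$ and
\[
V(F;U)=\int_{U\cap\partial^*F}w\,(1-|\nu^x|)\,d\cH^n\ge0 .
\]
Vertical parts of the boundary do not contribute to $V$.

\begin{proof}[The proof of Theorem \ref{thm:sub}]
Let $E$ be a minimizer. For a.e.\ $s\in(b,a)$ the slice $E_s$ has finite perimeter and equals both traces of $E$ on $N\times\{s\}$. Fix such an $s$ and represent $E_s$ by its points of density one. Set
\[
U_s=(N\setminus E_s)\times(s,A),\qquad E'=E\setminus U_s,\qquad E''=E\cup\big(E_s\times(-\infty,s)\big).
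\]
Over $N\setminus\Omega$ the set $E$ is already a subgraph, so $E',E''\in\cA(b,a)$. None of $E$, $E'$, $E''$ has perimeter on $N\times\{s\}$.

Above the level $s$, the set $E'$ is the intersection of $E$ with $E_s\times I$. By \cite[Theorem 16.3]{Mag}, up to an $\cH^n$-null set its reduced boundary there has two parts. One is $\partial^*E\cap(E_s\times I)$, with the normal of $E$. The other lies in $\partial^*E_s\times I$ and has horizontal normal. The same theorem describes $E''$ below the level $s$. We obtain
\[
V(E')=V(E)-V(E;U_s),\qquad V(E'')\le V(E).
\]
By minimality and \eqref{split},
\begin{equation}\label{up}
\int_s^aw(t)\big[\Per(E_s\cap E_t)-\Per(E_t)\big]\,dt\ge V(E;U_s)
\end{equation}
for a.e.\ $s$. Using the competitor $E''$ at the level $t$, we also get
\begin{equation}\label{down}
\int_b^tw(s)\big[\Per(E_s\cup E_t)-\Per(E_s)\big]\,ds\ge0
\end{equation}
for a.e.\ $t$. Integrate \eqref{up} against $w(s)\,ds$ and \eqref{down} against $w(t)\,dt$, and add. Both brackets are bounded in absolute value by $\Per(E_s)+\Per(E_t)$, so Fubini's theorem applies and gives
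\begin{multline*}
\int_b^aw(s)V(E;U_s)\,ds\le\iint_{b<s<t<a}w(s)w(t)\big[\Per(E_s\cap E_t)+\Per(E_s\cup E_t)\\
-\Per(E_s)-\Per(E_t)\big]\,ds\,dt .
\end{multline*}
The last bracket is nonpositive by the submodularity of perimeter. Hence $V(E;U_s)=0$ for a.e.\ $s$, and therefore $|D_t\one_E|(U_s)=0$.

It follows that for a.e.\ $x\notin E_s$ the function $\one_E(x,\cdot)$ is constant on $(s,A)$. The constant is $0$, because $E\subset\{t<a\}$. Thus $\one_E$ is nonincreasing in $t$, and $E$ is the subgraph of $u=b+\int_b^a\one_E(\cdot,t)\,dt\in BV(N)$.
\end{proof}

\subsection{Interior regularity}
In the next two lemmas $E=\{t<u\}$ minimizes $\cP$ in $\cA$ and belongs to $\cA(b,a)$. Without (cB) there is no comparison principle to identify $u$ with a classical solution. We therefore apply Korevaar's cutoff \cite{Kor} directly on the possibly singular hypersurface $\partial E$.

\begin{lem}\label{lem:grad}
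For each open $\Omega'\Subset\Omega$ we have $|Du|\le C(\Omega,\Omega',\phi,a,b)$ on $\Omega'$. Moreover $u\in C^2(\Omega)$ and $u$ solves \eqref{MSE}.
\end{lem}

\begin{proof}
Since $w$ is locally Lipschitz, Theorem \ref{thm:reg} applies to $E$ in $\Omega\times I$. Let $M$ be the regular part of $\partial E$ there, and let $\Theta=\nu\cdot\partial_t\ge0$. The mean curvature of $M$ is $H=-f'\Theta$, so $M$ is locally of class $C^{2,\alpha}\cap W^{3,p}$ for all $p<\infty$. As $\partial_t$ is parallel,
\[
\Delta_M\Theta+\big(|\mathrm{II}|^2+\mathrm{Ric}(\nu,\nu)\big)\Theta=\nabla^MH\cdot\partial_t .
\]
With $\cL v=w^{-1}\Div_M(w\nabla^Mv)$ this becomes
\[
\cL\Theta=-\big(|\mathrm{II}|^2+\mathrm{Ric}(\nu,\nu)+f''|\nabla^Mt|^2\big)\Theta\le C_0\Theta
\]
for a constant $C_0>0$.

Choose $\chi\in C_c^\infty(\Omega,[0,1])$ equal to $1$ on $\Omega'$, and put
\[
\beta=\frac1{2(a+1-b)},\qquad\zeta=\chi(x)-\beta(a+1-t),\qquad\eta=e^{\lambda\zeta}-1 .
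\]
On $M$ we have $\zeta\le1$, with $\zeta\ge\frac12$ over $\Omega'$ and $\zeta<0$ where $\chi=0$. Also $\cL\zeta=\tr_M\nabla^2\zeta+f'\beta\ge-C_1$. There is $\Theta_0>0$ such that, wherever $\Theta\le\Theta_0$,
\[
|\nabla^M\zeta|\ge\nabla^M\zeta\cdot\partial_t=\beta-\Theta\,\partial_\nu\zeta\ge\beta/2 .
\]
Fix $\lambda>0$ with $\lambda^2\beta^2/4-\lambda C_1\ge C_0$, so that $\cL\eta\ge C_0\eta$ on $\{\Theta\le\Theta_0\}$. The function $z=\Theta_0e^{-\lambda}\eta-\Theta$ is bounded. On $\{z>0\}$ we have $\chi>0$ and $\Theta<\Theta_0$, and hence $\cL z\ge C_0z$.

The singular set has zero $\cH^{n-2}$-measure, and $\cH^n(M\cap B_r)\le Cr^n$. So there are Lipschitz functions $0\le\gamma_k\le1$ that vanish near the singular points over $\spt\chi$, tend to $1$ a.e.\ on $M$, and satisfy $\int_M|\nabla^M\gamma_k|^2\to0$. Multiplying by $w\gamma_k^2z^+$ and integrating by parts, we get
\[
C_0\int_Mw\gamma_k^2(z^+)^2\le\int_Mw(z^+)^2|\nabla^M\gamma_k|^2\to0 .
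\]
Thus $z\le0$, and $\Theta\ge c>0$ over $\Omega'$. For Borel sets $B\subset\Omega'$ this gives
\[
|Du|(B)\le|D_x\one_E|(B\times I)\le c^{-1}|D_t\one_E|(B\times I)=c^{-1}|B| .
\]
So $u$ is a locally Lipschitz weak solution of \eqref{MSE}, and elliptic regularity \cite{GT} gives $u\in C^2(\Omega)$.
\end{proof}

\subsection{Boundary values}

\begin{lem}\label{lem:bdry}
If $\Omega$ is mean convex, then $u-\psi\to0$ uniformly as $x\to\partial\Omega$. The rate depends only on $\Omega$, $\phi$, $a$, $b$, and on $\psi$ up to an additive constant.
\end{lem}

\begin{proof}
We use the classical logarithmic barrier \cite[Chapter 14]{GT}. Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Then $\Delta d\le Cd$ for small $d\ge0$. Given $\eps>0$, take $g\in C^\infty(N)$ with $\psi\le g\le\psi+\eps$. On $\{0\le d\le\delta\}$ put
\[
v=g+\chi(d),\qquad\chi(d)=\lambda^{-1}\log(1+kd),\qquad\lambda\ge1,\quad k\ge1/\delta .
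\]
Then $\chi'd\le1$, $\chi''=-\lambda\chi'^2$ and $\chi'\ge1/(2\lambda\delta)$. If $\lambda\delta$ is small, $\omega=\sqrt{1+|Dv|^2}$ lies between $\chi'/2$ and $2\chi'$. Using $\nabla^2d(\nabla d,\cdot)=0$ we find
\[
\cQ v\le C+C\chi'd+\frac{C\chi'+\chi''}{\omega^2}\le C'-\frac\lambda4 ,
\]
with $C'$ independent of $\lambda$, $\delta$ and $k$. Choose $\lambda$, then $\delta$, then $k$, so that $\cQ v<-\max_{[b,a]}|f'|$, and $v>a$ on $\{d=\delta\}$.

Suppose that $t-v(x)$ has a positive maximum on the closure of $\{0<d<\delta,\ t<u\}$, attained at $p=(x_0,t_0)$. Then $d(x_0)<\delta$ and $\psi(x_0)<t_0\le a$. So near $p$ the set $E$ lies in $\Omega\times I$. For $\zeta=t-v$ we have
\[
\Div\big(w\nabla\zeta/|\nabla\zeta|\big)=\frac w\omega\,(f'-\cQ v)>0\quad\text{at }p .
\]
Corollary \ref{cor:touch} gives a set in $\cA$ with smaller perimeter, which is a contradiction. Hence $u\le\psi+\eps+\chi(d)$ on $\{0<d<\delta\}$. The same argument for the complement of $E$, with the barrier $g-\eps-\chi(d)$, gives $u\ge\psi-\eps-\chi(d)$.
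\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:graph}]
By Lemma \ref{lem:sets}, $T=T_E$ for a minimizer $E$ of $\cP$ in $\cA$. The first assertion follows from Theorem \ref{thm:sub} and Lemma \ref{lem:grad}. If $\Omega$ is mean convex, Lemma \ref{lem:bdry} shows that $u$ is continuous on $N$. Then $\partial E$ meets $\partial\Omega\times I$ only in the $\cH^n$-null set $\Gamma$.
\end{proof}

\section{The existence of area minimizing currents}\label{sec:exist}

We now assume (c0) and prove the following statement.

\begin{theorem}\label{thm:three}
$Q_\phi$ is solvable in each of these cases, where the upper limits are taken as $t\to-\infty$:
\begin{enumerate}
\item $\limsup\rho=\infty$;
\item $\int_{-\infty}\rho<\infty$ and $h(\Omega)\limsup\rho>1$;
\item $\int_{-\infty}\rho=\infty$, $\limsup\rho<\infty$, and $\bar\Omega$ contains no trapped set.
\end{enumerate}
\end{theorem}

Together with Proposition \ref{pro:trapped}, this gives Theorem \ref{thm:exist}(1) and the ``if'' parts of Theorem \ref{thm:NCM}.

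\subsection{Two height estimates}
Let $E=\{t<u\}$ minimize $\cP$ in some class $\cA(b,a)$. For $t<\min\psi$ the set $\{u<t\}$ lies in $\Omega$, and we put
\[
m(t)=|\{u<t\}|,\qquad\mu(t)=\cP(E;N\times(-\infty,t)).
\]
Both functions are nondecreasing and left continuous. Comparing $E$ with $E\cup(N\times(-\infty,t))$ gives
\begin{equation}\label{fill}
\mu(t)\le w(t)m(t)
\end{equation}
for a.e.\ $t<\min\psi$, and so for all such $t$. If $\alpha,\beta\ge0$ are continuous functions of $t$ with $\alpha^2+\beta^2\le w^2$, then $\alpha|\nu^t|+\beta|\nu^x|\le w$. Hence, as measures,
\begin{equation}\label{meas}
d\mu\ge\alpha\,dm+\beta\Per(\{u<t\})\,dt .
\end{equation}
Let $c_\Omega>0$ satisfy $\Per(S)\ge c_\Omega|S|^{1-1/n}$ for all $S\subset\Omega$, and put $L_\Omega=n|\Omega|^{1/n}/c_\Omega$.

\begin{lem}\label{lem:iso}
If $t_0<t_1<\min\psi$ and $\int_{t_0}^{t_1}w>L_\Omega\,w(t_1)$, then $u\ge t_0$.
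\end{lem}

\begin{proof}
Let $t\le t_1$, and let $s$ be a minimum point of $w$ on $[t,t_1]$. By \eqref{meas} and \eqref{fill},
\[
\mu(t)\le\mu(s)-w(s)\big(m(s)-m(t)\big)\le w(s)m(t)\le w(t_1)m(t).
\]
So $y=\mu/w(t_1)$ satisfies $y\le m\le|\Omega|$. By \eqref{meas} again, $y'\ge c_\Omega\,y^{1-1/n}\,w/w(t_1)$ a.e. If $y(t_0)>0$, integration gives $n|\Omega|^{1/n}\ge c_\Omega\int_{t_0}^{t_1}w/w(t_1)$, against the hypothesis. Hence $\mu(t_0)=0$. Since $E\supset\{t<b\}$, this means $u\ge t_0$.
\end{proof}

\begin{lem}\label{lem:cheeger}
In case (2) of Theorem \ref{thm:three}, $u\ge t_0$ for some $t_0$ independent of $b$.
\end{lem}

\begin{proof}
Take $0<\kappa<h(\Omega)$ with $\kappa\limsup\rho>1$. Choose first $t_1<\min\psi$ and then $t_0<t_1$ such that
\begin{equation}\label{choice}
\kappa\rho(t_1)\Big(1-\frac{W(t_0)}{W(t_1)}-\kappa^2\int_{-\infty}^{t_1}\rho\Big)>1 .
\end{equation}
Solve $k'=\kappa\sqrt{w^2-k^2}$ with $k(t_0)=0$. As long as $k<w$, we have $0\le k\le\kappa W$ and
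\[
k'\ge\kappa(w-k^2/w)\ge\kappa w-\kappa^3W\rho .
\]
If this lasted until $t_1$, then \eqref{choice} would give $k(t_1)>w(t_1)$. So there is a first $t_2\in(t_0,t_1]$ with $k(t_2)=w(t_2)$. By \eqref{meas} and \eqref{fill},
\begin{align*}
\int_{[t_0,t_2)}k\,dm+h(\Omega)\int_{t_0}^{t_2}\sqrt{w^2-k^2}\,m\,dt&\le\mu(t_2)\le k(t_2)m(t_2)\\
&=\int_{[t_0,t_2)}k\,dm+\int_{t_0}^{t_2}k'm\,dt .
\end{align*}
Since $\kappa<h(\Omega)$, it follows that $m=0$ on $(t_0,t_2)$.
\end{proof}

\subsection{The escape set}
Fix a ceiling $a>\max\psi$. For each $b<\min\psi$ choose a minimizer $E^b=\{t<u^b\}$ in $\cA(b,a)$. Let $Z$ be the set of points of $N$ that have no neighborhood on which the functions $u^b$ are essentially bounded below, uniformly in $b$. It is a compact subset of $\bar\Omega$.

\begin{lem}\label{lem:escape}
If $\rho$ is bounded near $-\infty$ and $\int_{-\infty}\rho=\infty$, then $Z$ is empty or trapped.
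\end{lem}

\begin{proof}
Otherwise some $\zeta|_Z$ has a local maximum at a point $p$ with $H_\zeta(p)>0$. Replace $\zeta$ by its second order Taylor polynomial minus a small multiple of $\dist(\cdot,p)^2$. Then $\zeta$ is smooth and the maximum is strict. Let $d$ be the signed distance to $\{\zeta=\zeta(p)\}$, positive where $\zeta>\zeta(p)$. There are a small ball $B$ around $p$ and constants $H_0,\delta>0$ such that $d$ is smooth on $\bar B$ and
\[
\Delta d\ge H_0\ \text{ on }\bar B,\qquad d<-\delta\ \text{ on }Z\cap\partial B .
\]
The compact set $\partial B\cap\{d\ge-\delta\}$ misses $Z$. So there are a neighborhood $U$ of this set and a number $t_1<\min\psi$ such that $u^b\ge t_1$ on $U$ for all $b$.

Fix $0<\eps\le H_0/4$ with $\eps\rho\le\frac12$ on $(-\infty,t_1]$. For $t_0<t_1$ define
\[
k(t)=\eps\big(W(t)-W(t_0)\big)^+,\qquad s(t)=-\delta+\int_{-\infty}^t\frac{k}{\sqrt{w^2-k^2}} .
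\]
By monotone convergence, $\int_{-\infty}^{t_1}k/w\to\eps\int_{-\infty}^{t_1}\rho=\infty$ as $t_0\to-\infty$. Fix $t_0$ so that $s(t_1)>\max_{\bar B}d$. On $O=B\times(-\infty,t_1)$ put $\tilde\zeta=d(x)-s(t)$, $G=\{\tilde\zeta>0\}$ and
\[
Y=w\frac{\nabla\tilde\zeta}{|\nabla\tilde\zeta|}=\sqrt{w^2-k^2}\,\nabla d-k\,\partial_t .
\]
Then $\Div Y\ge H_0w/2-\eps w\ge H_0w/4$.

The set $G\setminus E^b$ lies in $\{t\ge b\}$, stays away from $\{t=t_1\}$, and projects into the compact subset $(\bar B\cap\{d\ge-\delta\})\setminus U$ of $B$. So it is relatively compact in $O$. Lemma \ref{lem:cut}, applied to the complement of $E^b$, gives
\[
\cP(E^b\cup G)\le\cP(E^b)-\frac{H_0}4\int_{G\setminus E^b}w .
\]
Since $E^b\cup G\in\cA(b,a)$, we conclude that $G\subset E^b$. Thus $u^b\ge t_0$ on $B\cap\{d>-\delta\}$ for every $b$. This contradicts $p\in Z$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:three}]
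In each case there is $b_0<\min\psi$ with $u^b\ge b_0$ for all $b$. This follows from Lemma \ref{lem:iso} in case (1) and from Lemma \ref{lem:cheeger} in case (2). In case (3) it follows from Lemma \ref{lem:escape} and the compactness of $N$.

Let $E\in\cA$. Then $E\cap\{t<a\}\in\cA(b,a)$ for some $b$. By \eqref{ceil}, and because $E^b\in\cA(b_0,a)$,
\[
\cP(E)\ge\cP(E\cap\{t<a\})\ge\cP(E^b)\ge\cP(E^{b_0}).
\]
So $E^{b_0}$ minimizes $\cP$ in $\cA$, and Lemma \ref{lem:sets} applies.
\end{proof}

\section{The hypotheses are necessary}\label{sec:non}

This section contains the proofs of Theorem \ref{thm:exist}(2) and of the ``only if'' parts of Theorem \ref{thm:NCM}. We assume (c0) and that $W$ is finite, which is true in all these cases. In particular $\liminf_{t\to-\infty}w=0$.

\begin{lem}\label{lem:non}
Let $\zeta,G,Y,j$ be as in Lemma \ref{lem:cut}, with $O=N\times(-\infty,t_1)$. Suppose that $G\subset\Omega\times I$, that $G$ is unbounded below, and that $j>0$ on $G$. Then there is $a\in I$ such that \eqref{P} has no solution when $\max\psi<a$.
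\end{lem}

\begin{proof}
Let $a_0$ be a ceiling. A minimum point of $w$ on $[t,a_0]$ is also a ceiling, and such points tend to $-\infty$ with $t$. So we may fix a ceiling $a<t_1$.

Suppose that $\max\psi<a$ and that $E$ minimizes $\cP$ in $\cA$. By \eqref{ceil} we may assume $E\in\cA(b_0,a)$ for some $b_0$. For $b<b_0$ put $F=E\cap\{t>b\}$ and $E'=(F\setminus G)\cup\{t\le b\}$. Then $E'\in\cA$ and $\cP(F)=\cP(E)+w(b)|N|$. By Lemma \ref{lem:cut},
\[
\cP(E')\le\cP(E)+2w(b)|N|-\int_{G\cap\{b<t<b_0\}}j .
\]
As $b\to-\infty$ the integral increases to a positive limit, while $\liminf w(b)=0$. So $\cP(E')<\cP(E)$ for some $b$, a contradiction.
\end{proof}

\subsection{The condition on $\phi$}
We use a form of the known duality between Cheeger sets and vector fields (see \cite{Gr}).

\begin{lem}\label{lem:field}
Let $\kappa>h(\Omega)$. There are a nonempty compact set $Z$, numbers $\delta>0$ and $\kappa'\in(0,\kappa)$, and a measurable vector field $X$ on $N$ with $|X|\le1$, with the following properties. For $d=\dist(\cdot,Z)$ we have $\{d\le\delta\}\subset\Omega$, $X=\nabla d$ outside $Z$, and $\Div X\le\kappa'$ in the sense of distributions on $\{d<\delta\}$.
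\end{lem}

\begin{proof}
Pushing a nearly optimal set slightly inward, we find a smooth domain $\Omega'\Subset\Omega$ with $h':=h(\Omega')<\kappa$. By the direct method, some $Z\subset\Omega'$ with $|Z|>0$ satisfies $\Per(Z)=h'|Z|$. It minimizes $\Per(\cdot)-h'|\cdot|$ among subsets of $\Omega'$. Since $\Omega'$ is smooth, $\Per(F\cap\Omega')\le\Per(F)+C|F\setminus\Omega'|$ for all $F$, so Theorem \ref{thm:reg} applies to $Z$. We represent $Z$ by the compact set $\spt\one_Z$. By Corollary \ref{cor:touch}, $Z$ has mean curvature at most $h'$. By Lemma \ref{lem:dist}, $\Delta d\le h'+Kd$ on $N\setminus Z$.

The coarea formula gives $h'|\int v|\le\int|\nabla v|$ for $v\in C_c^\infty(\operatorname{int}Z)$. By the Hahn--Banach theorem there is a field $X$ on $\operatorname{int}Z$ with $|X|\le1$ and $\Div X=h'$. Set $X=\nabla d$ outside $Z$.

The boundary $\partial Z$ is $C^1$ outside a compact $\cH^{n-1}$-null set, which can be cut off at arbitrarily small cost in $W^{1,1}$. Hence there are $\alpha_k\in C_c^\infty(\operatorname{int}Z,[0,1])$ and $\beta_k\in C_c^\infty(N\setminus Z,[0,1])$ that converge strictly in $BV(N)$ to $\one_Z$ and $1-\one_Z$. The functions $|\nabla\alpha_k|+X\cdot\nabla\alpha_k$ are nonnegative, and their integrals tend to $\Per(Z)-h'|Z|=0$. For smooth $v\ge0$, testing with $\alpha_kv$ and $\beta_kv$ therefore gives
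\begin{align*}
-\int_ZX\cdot\nabla v&=h'\int_Zv-\int_{\partial Z}v\,d\cH^{n-1},\\
-\int_{N\setminus Z}X\cdot\nabla v&\le\int_{N\setminus Z}(h'+Kd)v+\int_{\partial Z}v\,d\cH^{n-1}.
\end{align*}
Adding, we get $\Div X\le h'+Kd$ on $N$. Take $\delta$ small and $\kappa'=h'+K\delta$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:exist}(2)]
Choose $\kappa>h(\Omega)$ with $\kappa\ell(\phi)<1$, and apply Lemma \ref{lem:field}. Since $\rho$ is integrable near $-\infty$, there is $t_1$ such that $\sup_{t\le t_1}\kappa\rho<1$ and
\[
s(t):=\frac\delta2+\int_{-\infty}^t\frac{\kappa\rho}{\sqrt{1-\kappa^2\rho^2}}<\delta\qquad\text{for }t\le t_1 .
\]
Put $\zeta=s(t)-d(x)$ and $Y=-\sqrt{w^2-\kappa^2W^2}\,X+\kappa W\partial_t$. On $G=\{\zeta>0\}$ we have $|Y|\le w$ and $\Div Y\ge(\kappa-\kappa')w$. Moreover $Y=w\nabla\zeta/|\nabla\zeta|$ a.e.\ on $\{0<\zeta<\delta/2\}$. So Lemma \ref{lem:non} applies.
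\end{proof}

\subsection{The condition on $\Omega$}
Around a minimal hypersurface we can allow the tube $G$ to become arbitrarily thin as $t\to-\infty$. This is what makes the construction work when $\rho$ is not integrable.

\begin{pro}\label{pro:tube}
Let $Z\subset\bar\Omega$ be a nonempty compact null set and $d=\dist(\cdot,Z)$. Let $K\ge0$ and $\delta>0$ satisfy $K\delta^2\le1$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\{d\le\delta\}\subset\Omega$, and $\Delta d\le Kd$ in the sense of distributions on $\{0<d<\delta\}$.
\item[(b)] $Z$ is a smooth component of $\partial\Omega$, the set $\{d\le\delta\}$ is a tubular neighborhood of $Z$ that meets no other component, and $|\Delta d|\le Kd$ on $\{0<d<\delta\}$.
\end{enumerate}
Suppose that for some $t_1\in I$,
\begin{equation}\label{thin}
100\,\rho(t)\le\delta\exp\Big(-8K\int_t^{t_1}\rho\Big)\qquad\text{for all }t\le t_1 .
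\end{equation}
Then $Q_\phi$ is not solvable.
\end{pro}

\begin{proof}
Solve
\[
s'=\frac{4K\rho s}{\sqrt{1-(4K\rho s)^2}},\qquad s(t_1)=\delta,
\]
backward in $t$. While $0<s\le\delta$ we have $4K\rho s\le1/25$, and so $0\le s'\le8K\rho s$. Hence $s$ exists on $(-\infty,t_1]$, and \eqref{thin} gives $100\rho\le s\le\delta$.

Let $\eta(y)=\sin(\pi y/2)$ in case (a) and $\eta(y)=-\cos\pi y$ in case (b). On $[0,1]$ both functions satisfy
\[
|\eta|\le1,\quad0\le\eta'\le\pi,\quad|\eta''|\le\pi^2,\quad y\eta''\le\eta',\quad\eta(1)=1,\quad\eta'(1)=0 .
\]
In case (a) put $\zeta=s-d$. In case (b) put $\zeta=\min\{d,s-d\}^+$ over $\Omega$ and $\zeta=0$ elsewhere. On $G=\{\zeta>0\}\subset\Omega\times(-\infty,t_1)$ set $y=d/s$ and
\[
q=4Kd+\frac{4\eta'(y)}s,\qquad\xi=\sqrt{1-\rho^2q^2}\;\eta(y),\qquad Y=-w\xi\,\nabla d+Wq\,\partial_t .
\]
We regard $q$ and $\xi$ as functions of $(d,t)$. Since $Ks^2\le1$, we have $0<q\le17/s$ and $|q_d|\le44/s^2$. In particular $\rho q<1/5$, so $\xi$ is well defined and $|Y|\le w$. Furthermore,
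\begin{align*}
\xi_d&\le\frac{\eta'}s+2\rho^2q|q_d|\le\frac q4+\frac q{100},\\
\xi\Delta d&\le Kd\le\frac q4,\\
\rho q_t&=-\frac{4\rho s'}{s^2}(\eta'+y\eta'')\ge-\frac{2\rho s'}{s}\,q\ge-16K\rho^2q\ge-\frac q{100}.
\end{align*}
In case (a) the second line uses $\xi\ge0$. Thus, where $d>0$,
\[
\Div Y=w\,(q+\rho q_t-\xi_d-\xi\Delta d)\ge wq/4=:j
\]
in the sense of distributions. In case (a) the inequality extends across $Z\times(-\infty,t_1)$. Indeed $\xi=O(d)$ locally, so cutting off a test function on $\{\eps<d<2\eps\}$ makes an error that tends to $0$ with $\eps$.

At $y=1$ we have $q=4Ks$, and the equation for $s$ gives
\[
Y=w\,\frac{-\nabla d+s'\partial_t}{\sqrt{1+s'^2}} .
\]
In case (b), at $y=0$ we have $q=0$ and $Y=w\nabla d$. Since $q$ and $\xi$ are continuous, condition (2) of Lemma \ref{lem:cut} holds. Now apply Lemma \ref{lem:non}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:NCM}]
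The ``if'' parts were obtained in Section \ref{sec:exist}.

(1) Suppose that $\rho$ is bounded on $(-\infty,t_1]$, and let $\delta=100\sup_{t\le t_1}\rho$. In a sufficiently long flat torus take $\Omega=\mathbb T^{n-1}\times(-2\delta,2\delta)$ and $Z=\mathbb T^{n-1}\times\{0\}$. Then Proposition \ref{pro:tube}(a) applies with $K=0$.

(2) Let $\Omega$ be mean convex without the NCM property. If a component $Z$ of $\partial\Omega$ is minimal, then it is smooth, and (b) holds for some $K$ and small $\delta$. Otherwise let $Z\subset\bar\Omega$ be a closed minimal hypersurface. It is trapped, so Lemmas \ref{lem:inside} and \ref{lem:dist} give (a) for some $K$ and small $\delta$.

Choose $\eps>0$ with $8K\eps\le1$ and $100\eps\le\delta$. Then choose $t_1\le-1$ such that $\rho\le\eps/|t|$ for $t\le t_1$. For these $t$,
\[
\rho(t)\exp\Big(8K\int_t^{t_1}\rho\Big)\le\frac\eps{|t|}\cdot\frac{|t|}{|t_1|}\le\frac\delta{100}.
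\]
So \eqref{thin} holds, and $Q_\phi$ is not solvable.
\end{proof}

\section{Uniqueness in mean convex conformal cones}\label{sec:unique}

Here $\Omega$ is mean convex. By Theorem \ref{thm:graph} we may identify the solutions of \eqref{P} with functions in $C^2(\Omega)\cap C(\bar\Omega)$, which we call minimizers.

\begin{proof}[The proof of Theorem \ref{thm:unique}(1)]
Let $u$ and $v$ be minimizers with data $\psi+c$ and $\psi+c'$, where $c\le c'$. By the submodularity of $\cP$, the functions $\min\{u,v\}$ and $\max\{u,v\}$ are minimizers for $\psi+c$ and $\psi+c'$ respectively. In particular they are classical solutions of \eqref{MSE}.

If $c<c'$, then $u-\min\{u,v\}$ is nonnegative and vanishes near $\partial\Omega$. By the strong maximum principle it vanishes identically, so $u\le v$. Let $J_c$ be the convex hull of the numbers $\int_\Omega u$, where $u$ ranges over the minimizers for $\psi+c$. These intervals have disjoint interiors. If $u\ne v$ are minimizers for the same $c$, then $\int\min\{u,v\}<\int\max\{u,v\}$, so $J_c$ has nonempty interior. This can happen for only countably many $c$.

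Under (cB) the right side of \eqref{MSE} is nondecreasing in $u$. As in \cite{GZ}, uniqueness then follows from the comparison principle \cite[Theorem 10.1]{GT}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:unique}(2)]
Let $\Omega$ be the unit ball and $I=\R$. Fix $\delta\in(0,1)$ so small that
\[
(1-e^{-1})/\delta>L_\Omega,\qquad\delta|\Omega|+2e\delta\,\cH^{n-1}(\partial\Omega)<|\Omega| .
\]
Choose a smooth $w$ with $w'>0$ such that $w=e^{\delta t}$ for $t\ge0$ and $w=\delta e^{\delta t}$ for $t\le-\delta$. Then $\phi=w^{1/n}$ satisfies (cA). By Corollary \ref{cor:main}, minimizers exist for all constant data $c\in J=[0,2/\delta]$.

None of these minimizers has $\min u=0$. Otherwise $\cQ u=\delta$, so $u-\delta|x|^2$ has no interior minimum, and hence $c\le\delta$. The graph of $u$ has mass at least $|\Omega|$. But $\Omega\times\{-\delta\}$ together with $\partial\Omega\times[-\delta,c]$ has the same boundary and mass at most $\delta|\Omega|+2e\delta\,\cH^{n-1}(\partial\Omega)<|\Omega|$.

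Let $J_+$ and $J_-$ be the sets of $c\in J$ that admit a minimizer with $\min u\ge0$ and $\min u\le0$ respectively. They cover $J$, and $0\in J_-$. Lemma \ref{lem:iso} with $t_0=0$ and $t_1=1/\delta$ shows that $2/\delta\in J_+$.

Both sets are closed. Indeed, by the maximum principle and Lemma \ref{lem:iso} with $t_1=-1$, all these minimizers satisfy $-1-1/\delta\le u\le2/\delta$. By Lemmas \ref{lem:grad} and \ref{lem:bdry} they form a precompact family in $C(\bar\Omega)$. The least mass is continuous in $c$, as one sees by adding a strip of $\partial\Omega\times\R$. So uniform limits of minimizers are minimizers, by lower semicontinuity.

Since $J$ is connected, there is $c\in J_+\cap J_-$. For this $c$, one minimizer has $\min u>0$ and another has $\min u<0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} J.~Bemelmans and U.~Dierkes. On a singular variational integral with linear growth, I. \emph{Arch. Rational Mech. Anal.}, 100:83--103, 1987.

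\bibitem{CHH} J.-B. Casteras, E.~Heinonen, and I.~Holopainen. Dirichlet problem for $f$-minimal graphs. \emph{J. Anal. Math.}, 138:917--950, 2019.

\bibitem{DP} G.~De Philippis and E.~Paolini. A short proof of the minimality of Simons cone. \emph{Rend. Semin. Mat. Univ. Padova}, 121:233--241, 2009.

\bibitem{DS} F.~Duzaar and K.~Steffen. $\lambda$ minimizing currents. \emph{Manuscripta Math.}, 80:403--447, 1993.

\bibitem{GZ} Q.~Gao and H.~Zhou. The area minimizing problem in conformal cones. arXiv:2001.06207, 2020.

\bibitem{GZ2} Q.~Gao and H.~Zhou. The area minimizing problem in conformal cones, II. arXiv:2009.09183, 2020.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic partial differential equations of second order}. Springer, 2001.

\bibitem{Giu} E.~Giusti. \emph{Minimal surfaces and functions of bounded variation}. Birkh\"auser, 1984.

\bibitem{Gr} D.~Grieser. The first eigenvalue of the Laplacian, isoperimetric constants, and the max flow min cut theorem. \emph{Arch. Math.}, 87:75--85, 2006.

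\bibitem{Ilm} T.~Ilmanen. Elliptic regularization and partial regularity for motion by mean curvature. \emph{Mem. Amer. Math. Soc.}, 108(520), 1994.

\bibitem{Kor} N.~Korevaar. An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation. \emph{Proc. Sympos. Pure Math.}, 45(2):81--89, 1986.

\bibitem{Lin} F.-H. Lin. \emph{Regularity for a class of parametric obstacle problems}. Ph.D. thesis, University of Minnesota, 1985.

\bibitem{Mag} F.~Maggi. \emph{Sets of finite perimeter and geometric variational problems}. Cambridge University Press, 2012.

\bibitem{Mor} F.~Morgan. Regularity of isoperimetric hypersurfaces in Riemannian manifolds. \emph{Trans. Amer. Math. Soc.}, 355:5041--5052, 2003.

\bibitem{Ra} T.~Rad\'o. Contributions to the theory of minimal surfaces. \emph{Acta Litt. Sci. Univ. Szeged}, 6:1--20, 1932.

\bibitem{Sim} L.~Simon. \emph{Lectures on geometric measure theory}. Australian National University, 1983.

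\bibitem{SW} B.~Solomon and B.~White. A strong maximum principle for varifolds that are stationary with respect to even parametric elliptic functionals. \emph{Indiana Univ. Math. J.}, 38:683--691, 1989.

\bibitem{Tam} I.~Tamanini. Boundaries of Caccioppoli sets with H\"older-continuous normal vector. \emph{J. Reine Angew. Math.}, 334:27--39, 1982.

\bibitem{Tau} E.~Tausch. The $n$-dimensional least area problem for boundaries on a convex cone. \emph{Arch. Rational Mech. Anal.}, 75:407--416, 1980/81.

\bibitem{W1} B.~White. The size of the singular set in mean curvature flow of mean-convex sets. \emph{J. Amer. Math. Soc.}, 13:665--695, 2000.

\bibitem{W2} B.~White. Which ambient spaces admit isoperimetric inequalities for submanifolds? \emph{J. Differential Geom.}, 83:213--228, 2009.

\bibitem{W3} B.~White. Controlling area blow-up in minimal or bounded mean curvature varieties. \emph{J. Differential Geom.}, 102:501--535, 2016.

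\bibitem{Z1} H.~Zhou. Generalized solutions to the Dirichlet problem of translating mean curvature equations. arXiv:1902.01512, 2019.

\bibitem{Z2} H.~Zhou. A blow-up method to prescribed mean curvature graphs with fixed boundaries. arXiv:2208.07213, 2022.

\end{thebibliography}
\end{document}
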